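# The Exact Price of Linearizability: Tight Response Times under Timing Uncertainty

Claude

*Autonomous unpublished manuscript*

**Abstract.** Attiya and Welch showed in 1994 that uncertain message delays slow down both the reads and the writes of a linearizable register. The exact cost has remained open. We determine it for $n\ge3$ processes, message delays in $[d-u,d]$ and clock skew at most $\varepsilon$. For all values of these parameters, explicit inequalities describe the achievable pairs of worst-case read and write times. In particular, the fastest possible read takes exactly $\min\{\varepsilon,(1-\frac1{n-1})u\}$. With $\gamma=\min\{\varepsilon,(1-\frac1n)u\}$, we also prove that a dequeue needs time $d+\gamma$, which matches the known algorithm, and that $d+\gamma$ is the infimum of the time of an enqueue plus a peek. Our algorithms guard each update by a clock constraint computed from shortest paths. Our lower bounds for registers place operations along the same paths.

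**Keywords:** Linearizability · Partial synchrony · Clock skew · Shifting · Lower bounds

## 1. Introduction

Linearizability [HW90] requires each operation on a shared object to appear to take effect at one instant between its invocation and its response. When the object is implemented by message passing, its processes must respect the real-time order of operations without being able to observe that order. In the standard model for measuring what this costs, every message takes between $d-u$ and $d$ time units, and clocks run at the rate of real time but differ by up to $\varepsilon$.

For a register, the worst-case read and write times $R$ and $W$ satisfy $R+W\ge d$ [LS88]. Attiya and Welch [AW94] showed that unsynchronized clocks also force $R\ge u/4$ and $W\ge u/2$. Later work improved both the algorithms and the lower bounds, and extended them to other data types [CGL93, MR99, Kos99, MSI+00, WTLW18]. This settled the optimal time of a write taken alone. It left open the optimal time of a read, the trade-off between reads and writes, and the optimal time of a dequeue when $u$ is comparable to $d$.

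To see the difficulty, suppose that a read returns the value of a write that is still in progress. Every later read must then return that value too. A second reader often cannot tell whether it is later, so it must return the value as a precaution. This obliges a third reader, and so on. Such a chain can move backwards in clock time until it reaches a reader that has not yet heard of the write. We show that these chains, together with one cycle of concurrent writes, account for the whole cost of a register.

| Operation | Earlier lower bound | Exact value |
|---|---|---|
| read, peek | at most $u/2$ [AW94, MR99, WTLW18] | $(1-\frac1{n-1})u$ |
| write, enqueue | $\varepsilon$ [WTLW18] | $\varepsilon$ (already known) |
| dequeue, pop, read-modify-write | $d+\min\{\varepsilon,d/3\}$ [WTLW18] | $d+\varepsilon$ |
| enqueue plus peek | $d+\min\{\varepsilon,d/3\}$ [WTLW18] | $d+\varepsilon$ (infimum) |

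*Table 1. Worst-case times for optimally synchronized clocks, $\varepsilon=(1-\frac1n)u$. Each row is minimized separately.*

**Contributions.**

- We characterize the achievable pairs $(R,W)$ for a multi-writer register, for all $n\ge3$ and all $d,u,\varepsilon$ (Theorem 3.3).
- We prove a tight lower bound for dequeue. It also applies to pop and read-modify-write (Theorem 5.1).
- We give an implementation of every deterministic data type whose response times are optimal for queues. This determines the joint trade-off between the three kinds of operation, apart from its boundary and one narrow range of parameters (Theorem 5.1).
- We show that background messages are in general necessary for this trade-off (Proposition 5.3).

**Outline.** Section 2 gives the model and describes what processes can learn about each other's clocks. Section 3 presents two register algorithms and the characterization, and Section 4 works out special cases. Section 5 treats queues and arbitrary types. Sections 6 and 7 discuss related and future work. The full proofs are in the appendices.

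## 2. Timed Message-Passing Systems

### 2.1. Executions and Implementations

There are $n\ge3$ processes $0,\dots,n-1$ and no failures. The parameters $d>0$, $u\in[0,d]$ and $\varepsilon\in[0,\infty]$ are known to all. Any process can send to any other, and every message has a delay in $[d-u,d]$. An event at *clock time* $t$ of process $i$ happens at *real time* $t+x_i$. The *offsets* $x_i$ are unknown constants with $|x_i-x_j|\le\varepsilon$.

Processes are deterministic state machines. A step is instantaneous and is triggered by a start event at clock time 0, a message, a timer or an invocation. Simultaneous events are handled in a fixed order, in which messages sent at an earlier time come before timers. Finitely many steps occur in bounded time. The *history* of a process is the sequence of its steps with their clock times.

A process has at most one pending operation. It takes invocations only after declaring itself *ready*, which it must eventually do. This permits an initial synchronization phase, as earlier algorithms require [MR99, WTLW18].

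Operation $o$ *precedes* $o'$, written $o\prec o'$, if $o$ responds at an earlier real time than $o'$ is invoked, or if both belong to one process and $o$ comes first. An implementation is *linearizable* if, in every execution with finitely many invocations, $\prec$ extends to a total order that is legal for the data type. The *time* of a kind of operation is a bound on its response time in all executions. The *deadline* of an operation is the clock time of its invocation plus this bound.

### 2.2. Uncertainty Matrices

All our bounds are expressed through the quantities

$$\Lambda_\ell=\min\{\ell\varepsilon,(\ell-1)u\},\qquad \gamma_\ell=\Lambda_\ell/\ell,\qquad \gamma=\gamma_n .$$

The sequence $\gamma_\ell$ is nondecreasing, and $\Lambda_n-\Lambda_{n-1}\le u$.

We regard a real matrix $D$ as giving lengths to the edges of the complete directed graph on the processes. Paths and cycles do not repeat vertices.

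**Definition 2.1 (Uncertainty Matrix).** $D$ is an *uncertainty matrix* if

$$D_{ii}=0,\qquad D_{ik}\le D_{ij}+D_{jk},\qquad D_{ij}+D_{ji}\le u$$

for all $i,j,k$, and every cycle with $\ell$ edges has length at most $\ell\varepsilon$. Offsets $x$ are *consistent* with $D$ if $x_j-x_i\le D_{ij}$ for all $i,j$.

**Example 2.2 (Rings).** Give each process $i$ a position $p_i\in\{0,\dots,\ell-1\}$ and put

$$D_{ij}=\min\Bigl\{\varepsilon,\ \frac u\ell\bigl((p_i-p_j)\bmod \ell\bigr)\Bigr\}.$$

This is a truncated directed distance on a cycle, and it is an uncertainty matrix. We call it an *$\ell$-ring*. If $p_j\equiv p_i+1 \pmod \ell$ then $D_{ij}=\gamma_\ell$. △

The next two lemmas adapt standard facts about clock synchronization [LL84, HMM85, AHR96]. They are proved in Appendix A.

**Lemma 2.3 (Cycles).** In an uncertainty matrix, every cycle with $\ell$ edges has length at most $\Lambda_\ell$. Moreover, there are constants $c_i$ with $D_{ij}+c_j-c_i\le\gamma$ for all $i,j$.

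**Lemma 2.4 (Start-up).** Before any process is ready, all processes can adjust their clocks by constants and learn a common uncertainty matrix $D$, such that the adjusted offsets are consistent with $D$ and every $D_{ij}\le\gamma$.

Our algorithms use these adjusted clocks and this matrix. If $\varepsilon\le u/2$ they need no start-up, since they can take $D_{ij}=\varepsilon$ for $i\ne j$.

## 3. Registers

Every process may read and write. Throughout, $w$ denotes a write invoked by process $i$ at clock time $s$. Its *stamp* is the triple consisting of $s$, $i$ and a sequence number. Writes are ordered lexicographically by stamp.

### 3.1. Admissible Response Times

**Definition 3.1 (Admissible Pair).** The pair $(R,W)$ is *admissible* if

- **(C1)** $W\ge\gamma_n$;
- **(C2)** $R\ge\gamma_{n-1}$;
- **(C3)** $W+\ell R\ge d+\Lambda_\ell$ for $1\le\ell\le n-1$;

and at least one of the following holds:

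- **(C4a)** $W+nR\ge d+\Lambda_n$;
- **(C4b)** $\max\{W,d\}+(n-1)R\ge 2d+(n-3)u$.

Condition (C2) involves $n-1$ processes because the writer cannot read while it writes. Conditions (C3) and (C4a) correspond to chains of $\ell$ and of $n$ reads. Condition (C4b) describes when messages are fast enough to break the longest chain.

### 3.2. Guarded Reads

The *cost* of a path or cycle is the sum of $R-D_{jk}$ over its edges $(j,k)$. For $i\ne j$ define

$$\psi_{ij}=W+\min\{\operatorname{cost}(\pi):\pi\text{ is a path from } i\text{ to }j\}.$$

**Algorithm 1.** A write broadcasts its value and stamp, and responds after exactly $W$. A read at process $j$ responds at its deadline $t$, exactly $R$ after its invocation. It *accepts* all earlier writes of $j$. It accepts a write $w$ of $i\ne j$ if $j$ has received $w$ and

$$t>s+\psi_{ij}.$$

It returns the value of the greatest accepted write, or the initial value if there is none.

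Reads send no messages. The guard has a separate threshold for each pair of processes, and the minimum over paths makes it pass from a read to every later read. The later read must also have received the write. This is the purpose of the next definition.

**Definition 3.2 (Safe Read).** A read at $j\ne i$ with deadline $t$ is *safe for $w$* if $t>s+d-R+D_{ji}$.

A safe read responds after real time $s+x_i+d-R$. Hence every read that it precedes has received $w$ by the time it responds. Under (C3) and (C4a), every read that passes the guard is safe.

### 3.3. Pledges

If (C4a) fails, a read at the end of a path through all $n$ processes may have to accept $w$ without being safe. It then needs evidence about the other readers.

**Algorithm 2.** Put $g=u-R$ and $\theta=(n-2)g+d-u$. We add two kinds of message to Algorithm 1. Every read broadcasts an *announcement* of its deadline when it is invoked. Every process broadcasts an *acknowledgement* when it receives a write. Both carry their *date*, which is the sender's clock time.

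A *pledge for $w$* is an acknowledgement of $w$, or the announcement of a read that is safe for $w$. Any read that a process invokes after sending a pledge has received $w$ by the time it responds.

A read at $j\ne i$ with deadline $t$ now accepts $w$ if $j$ has received $w$ and one of two rules applies.

- **Late rule.** $t>s+\psi_{ij}+g$.
- **Early rule.** There is a path $\pi=(i,j_1,\dots,j_m)$ with $j_m=j$, and $j$ knows a pledge $q_h$ for $w$ by $j_h$ for each $1\le h\le\max\{1,m-1\}$, such that
  - **(E1)** $t>s+W+\operatorname{cost}(\pi)$;
  - **(E2)** for each $h<m$, $j$ received $q_h$ by clock time $t-(n-1-m)g$;
  - **(E3)** $t\ge\operatorname{date}(q_1)+\theta+\operatorname{cost}(j_1,\dots,j_m)$.

When $m=1$, the pledge $q_1$ is one that $j$ has sent itself, and the cost in (E3) is zero.

### 3.4. The Characterization

**Theorem 3.3 (Registers).** A linearizable register with read time $R$ and write time $W$ exists if and only if $(R,W)$ is admissible.

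The proof is in Appendix B. Algorithm 1 covers the admissible pairs that satisfy (C4a), and Algorithm 2 covers the rest.

For the converse we fix the delay of each channel as measured on the clocks. One collection of histories then has many real-time interpretations, and each link of a chain of reads can be justified in a different one. The processes never learn which interpretation is the true one. The lower bounds therefore hold however long the start-up lasts and however many messages are sent.

## 4. Special Cases

**Example 4.1 (Accurate Clocks).** If $\varepsilon\le u/2$ then $\Lambda_\ell=\ell\varepsilon$ for $\ell\ge2$. The achievable pairs are given by

$$R\ge\varepsilon,\qquad W\ge\varepsilon,\qquad W+R\ge d,\qquad W+2R\ge d+2\varepsilon .$$

The delay uncertainty plays no further part. △

**Example 4.2 (Unsynchronized Clocks).** Let $\varepsilon=\infty$ and $d\ge2u$. Then (C4b) contributes no further pairs, since Lemma B.1 would give both $R<u$ and $R\ge d-u$. The remaining inequalities are linear in $\ell$, so the achievable pairs are given by

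$$R\ge\Bigl(1-\frac1{n-1}\Bigr)u,\quad W\ge\Bigl(1-\frac1n\Bigr)u,\quad W+R\ge d,\quad W+nR\ge d+(n-1)u .$$

Once $R$ falls below $u$, each unit saved on reads costs $n$ units on writes. △

**Example 4.3 (No Minimum Delay).** Let $n=3$, $u=d$ and $\varepsilon=\infty$. Now (C2) implies (C4b), and the achievable pairs are given by

$$R\ge d/2,\qquad W\ge 2d/3,\qquad W+2R\ge2d .$$

The least value of $R+W$ is $4d/3$. △

## 5. Queues and Arbitrary Types

Following [WTLW18], we divide the operations of a deterministic type into three classes. *Accessors* do not change the state, *mutators* return no information, and the rest are *mixed*. Their times are $A$, $M$ and $X$. For a queue they are peek, enqueue and dequeue respectively. Mutators and mixed operations are *updates*, and they are stamped like writes.

An accessor must now know every update below the greatest one it accepts. It obtains this knowledge from heartbeats.

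**Algorithm 3.** Define $\psi$ with $R=A$ and $W=\min\{M,X\}$, and fix a small $\eta>0$. From the moment it learns $D$, each process broadcasts its clock time and its updates so far, once every $\eta$ time units. A clock time $s$ is *settled* at $j$ once the clock of $j$ exceeds $s$ and $j$ has a heartbeat with a clock time above $s$ from every other process.

- Every update is broadcast when it is invoked. A mutator responds after exactly $M$.
- A mixed operation responds after exactly $X$. Its result is computed on the state produced by the known updates with smaller stamps, applied in order.
- An accessor at $j$ responds at its deadline $t$. It accepts the earlier updates of $j$, and each update invoked by $i\ne j$ at a clock time $s$ that is settled and satisfies $t>s+\psi_{ij}$. Its result is computed on the state produced by all updates up to the greatest accepted one.

Consider the conditions

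- **(U1)** $A\ge\gamma_{n-1}$, $M\ge\gamma$ and $X\ge d+\gamma$;
- **(U2)** $M+A\ge d+\gamma$;
- **(U3)** $M+nA\ge d+n\gamma$.

**Theorem 5.1 (Arbitrary Types).** Let $\gamma>0$.

1. If (U1) holds, and (U2) and (U3) hold strictly, then every deterministic type has a linearizable implementation with times $A,M,X$.
2. Every linearizable queue satisfies (U1) and (U2). It satisfies (U3) if $A\ge\gamma$ or $d\ge\frac n{n-1}u$.

The proof is in Appendix C. The bound on dequeue is the delicate part. When $u$ is close to $d$, a message can be relayed before an operation ends, so slowing one channel may change what several processes see. We move the offsets gradually and slow a channel only when the change is hidden either from one chosen process or from all the others.

**Corollary 5.2.** Let $\gamma>0$. For a queue, the least possible times of peek, enqueue and dequeue are $\gamma_{n-1}$, $\gamma$ and $d+\gamma$. The infimum of $A+M$ is $d+\gamma$. No deterministic type needs more.

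*Proof.* The lower bounds are (U1) and (U2). For the upper bounds apply part 1 with $X=d+\gamma$. Take $A=\gamma_{n-1}$ with $M$ large, or $M=\gamma$ with any $A>d$. ∎

The proof for dequeue uses only that the results of $n$ concurrent operations reveal their ranks. It therefore applies to pop and to fetch-and-increment, and so to read-modify-write. Taking $u=d$ and $\varepsilon=\infty$ also gives a lower bound of $(2-\frac1n)d$ for asynchronous implementations, where $d$ is the largest message delay.

Call an implementation *quiescent* if it sends only finitely many messages when no operation is invoked. Algorithms 1 and 2 are quiescent, and Algorithm 3 is not. Since $\Lambda_2>\gamma$ whenever $\gamma>0$, the next result shows that this is unavoidable in general.

**Proposition 5.3 (Quiescence).** If $n\ge4$ and $2d\ge3\Lambda_2$, then every quiescent linearizable queue has $A+M\ge d+\Lambda_2=d+\min\{2\varepsilon,u\}$.

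## 6. Related Work

**Registers.** After [AW94], Chaudhuri, Gawlick and Lynch [CGL93] and Mavronicolas and Roth [MR99] gave algorithms that trade read time against write time using approximately synchronized clocks. The latter also prove lower bounds that depend on the skew. Their bound $d+\min\{\varepsilon,u\}/2$ on $R+W$ concerns a restricted class of symmetric implementations. Moriya et al. [MSI+00] attain $R+W=d$ when both times are at least $u$, and they also consider crashes. That part of our region is therefore known, as is condition (C1) [WTLW18]. Postponing the effect of a write until a set clock time is an old idea [Lam84]. To our knowledge, the shortest-path thresholds, the pledges and the exact region are new.

**Other types.** The closest work is that of Wang, Talmage, Lee and Welch [WTLW18], which builds on Kosa [Kos99]. Their timestamp algorithm attains time $\varepsilon$ for mutators and $d+\varepsilon$ for mixed operations, and Algorithm 3 treats updates in the same way. They also trade accessor time against mutator time, using timers alone. Proposition 5.3 limits every algorithm of that kind.

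Their lower bounds of $d+\min\{\varepsilon,u,d/3\}$ cover classes of operations defined by algebraic axioms. Ours concern particular operations and have no $d/3$ term. Baldwin et al. [BHBT25] give an asynchronous queue with dequeue time $2d$, record a lower bound of $4d/3$, and suggest that $2d$ is optimal. Theorem 5.1 confirms this to within $d/n$. Tran and Talmage [TT23] prove lower bounds for relaxed queues in the timed model.

**Clock synchronization.** The shifting technique, the ring pattern of delays and the value $(1-\frac1n)u$ are due to Lundelius and Lynch [LL84]. The relation between cycle lengths and optimal clock corrections comes from [HMM85, AHR96]. Deciding that a timestamp is stable once later ones have arrived from all processes goes back to Lamport [Lam78].

**Chain arguments.** Changing the view of one process at a time is a classical method [FL82]. The obligation that passes from reader to reader resembles the $\varepsilon$-common knowledge of Halpern and Moses [HM90]. In asynchronous systems, Nataf and Moses [NM26] study the message chains that linearizable registers require, and Panda et al. [PSTZ26] use cyclic chains of schedules to bound the latency of fault-tolerant timestamp objects.

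## 7. Conclusion

We have determined all achievable read and write times of a linearizable register under bounded delay uncertainty and clock skew. The answer is governed by $\Lambda_\ell$, the greatest uncertainty that can accumulate around a cycle of $\ell$ processes. The same quantities give the optimal time of each queue operation, and no deterministic type is more expensive.

**Future Work.** Three questions about arbitrary types remain. We do not know whether (U3) is necessary when both $\gamma_{n-1}\le A<\gamma_n$ and $d<\frac n{n-1}u$. We have not determined when equality can be attained in (U2) and (U3). We also leave open the exact trade-off for quiescent implementations. Beyond this model, it would be useful to have characterizations for drifting clocks and for networks whose links have different delay bounds.

## Appendix A. Proofs for Uncertainty Matrices

*Proof of Lemma 2.3.* Take a cycle through $i_1,\dots,i_\ell$. The triangle inequality gives $D_{i_\ell i_1}\le\sum_{h<\ell}D_{i_{h+1}i_h}$. So the cycle has length at most

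$$\sum_{h<\ell}\bigl(D_{i_hi_{h+1}}+D_{i_{h+1}i_h}\bigr)\le(\ell-1)u.$$

By definition it also has length at most $\ell\varepsilon$.

Since $\Lambda_\ell\le\ell\gamma$ for $\ell\le n$, the weights $\gamma-D_{ij}$ have no negative cycle. Let $c_j$ be the least weight of a walk, possibly empty, that ends at $j$. Then $c_j\le c_i+\gamma-D_{ij}$. ∎

*Proof of Lemma 2.4.* In its first step, each process broadcasts its clock time. Process $j$ records $m_{ij}$, its clock time on receiving this message from $i$ minus the time in the message. It broadcasts these numbers once it has all of them. The true offsets solve the system

$$d-u\le m_{ij}+y_j-y_i\le d,\qquad y_j-y_i\le\varepsilon\qquad(i\ne j).$$

Let $D^0_{ij}$ be the maximum of $y_j-y_i$ over its solutions. Then $D^0$ is an uncertainty matrix and the true offsets are consistent with it.

Every process computes $D^0$ and the constants of Lemma 2.3. Process $i$ subtracts $c_i$ from its clock, which makes its offset $x_i+c_i$. The matrix $D_{ij}=D^0_{ij}+c_j-c_i$ has the required properties. After computing $D$, a process waits for time $d$ and then declares itself ready. By then every process has received all the numbers. ∎

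## Appendix B. Proof of the Register Theorem

### B.1. Auxiliary Facts

In Sections B.1, B.2 and C.1, $w$ is an update invoked by $i$ at clock time $s$, and $r,r'$ are accessors at $j,k$ with deadlines $t,t'$. Reads count as accessors and writes as updates. Accessors take exactly $R$, and updates take at least $W$. Consistency of the offsets gives two facts.

- **(P1)** If $w\prec r$ and $j\ne i$, then $r$ responds more than $W+R$ after $w$ is invoked, and $t>s+W+R-D_{ij}$.
- **(P2)** If $r\prec r'$ and $k\ne j$, then $r'$ responds more than $R$ after $r$ does, and $t'>t+R-D_{jk}$.

**Lemma B.1.** Suppose that (C2) and (C3) hold and (C4a) fails. Then $\Lambda_{n-1}=(n-2)u$ and $R<\Lambda_n-\Lambda_{n-1}\le u$. Hence $g>0$ and $R\ge(n-2)g$. If (C4b) also holds, then

$$\max\{R,\,W+R-d\}\ge\theta\qquad\text{and}\qquad R\ge\theta-g .$$

*Proof.* Comparing the failure of (C4a) with (C3) for $\ell=n-1$ gives $R<\Lambda_n-\Lambda_{n-1}$. If $\Lambda_{n-1}=(n-1)\varepsilon$, this difference is at most $\varepsilon=\gamma_{n-1}$, contrary to (C2). So $\Lambda_{n-1}=(n-2)u$, and (C2) becomes $R\ge(n-2)g$.

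The first displayed inequality is a rearrangement of (C4b). The second follows from it, because

$$W-d<\Lambda_n-nR\le(n-1)g-R\le g. \qquad∎$$

**Lemma B.2 (Paths).** Suppose that (C1)–(C3) hold, and let $i,j,k$ be distinct.

1. $\psi_{ik}\le\psi_{ij}+R-D_{jk}$.
2. $\psi_{ij}\ge\gamma$.
3. Let $\pi$ be a path from $i$ to $j$ with $m$ edges, and let $z$ satisfy $W+(m+1)R+z\ge d+\Lambda_{m+1}$. If $t>s+W+\operatorname{cost}(\pi)+z$, then $r$ is safe for $w$.

*Proof.* (1) Append $k$ to a cheapest path from $i$ to $j$. If $k$ was already on the path, remove the resulting cycle. That cycle avoids $i$, so it has $\ell\le n-1$ edges. Its cost is at least $\ell(R-\gamma_\ell)\ge0$, by Lemma 2.3 and (C2).

(2) Every entry of $D$ is at most $\gamma$, so it suffices to show $W+mR\ge(m+1)\gamma$ for $0\le m\le n-1$. This is linear in $m$. For $m=0$ it is (C1). For $m=n-1$ it follows from (C3), since $d+\Lambda_{n-1}\ge\Lambda_n$.

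(3) Closing $\pi$ with the edge $(j,i)$ gives $\operatorname{cost}(\pi)\ge mR-\Lambda_{m+1}+D_{ji}$ by Lemma 2.3. Hence $t>s+d-R+D_{ji}$. ∎

**Lemma B.3 (Linearization).** Suppose that (C1)–(C3) hold, and that acceptance has the following properties.

- Among the updates of its own process, an accessor accepts exactly the earlier ones.
- It accepts an update $w$ of another process only if $w$ has been received and $t>s+\psi_{ij}$.
- Whatever it accepts is accepted by all later accessors of the same process.
- **(L1)** If $w\prec r$ and $j\ne i$, then $r$ accepts $w$.
- **(L2)** If $r$ accepts $w$, $r\prec r'$, and $i,j,k$ are distinct, then $r'$ accepts $w$.

Order the updates by stamp. Place each accessor directly after the greatest update it accepts, or at the start if it accepts none. Order accessors in the same place consistently with $\prec$. The resulting order extends $\prec$.

*Proof.* Let $w'$ be an update invoked at clock time $s'$. There are four cases.

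*Case 1: $w\prec w'$.* At different processes, $s'>s+W-\gamma\ge s$. At the same process, $s'\ge s$ and the sequence number increases. So $w'$ has the greater stamp.

*Case 2: $w\prec r$.* Then $r$ accepts $w$, by (L1) or because $j=i$. So $r$ is placed after $w$.

*Case 3: $r\prec r'$.* It suffices to show that $r'$ accepts every $w$ that $r$ accepts. This is assumed if $k=j$. If $j=i$ then $w\prec r'$, and Case 2 applies. If $k=i\ne j$, then $j$ received $w$ before $r'$ was invoked, so $w$ is an earlier update of $k$. Otherwise (L2) applies.

*Case 4: $r\prec w'$.* It suffices to show that every $w$ accepted by $r$ has a smaller stamp than $w'$. If $j=i$ then $w\prec w'$, and Case 1 applies. Otherwise $s'\ge t-\gamma>s+\psi_{ij}-\gamma\ge s$, by Lemma B.2(2). ∎

### B.2. Correctness of the Algorithms

Algorithms 1 and 2 have the first three properties of Lemma B.3 by construction. The order in that lemma is legal for a register, since a read returns the greatest write it accepts. It remains to check (L1) and (L2).

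**Lemma B.4.** If (C1)–(C3) and (C4a) hold, then Algorithm 1 is linearizable.

*Proof.* For (L1), (P1) and $W+R\ge d$ show that $w$ has been received. The path $(i,j)$ and (P1) give $t>s+\psi_{ij}$.

For (L2), (P2) and Lemma B.2(1) give $t'>s+\psi_{ik}$. By (C3), (C4a) and Lemma B.2(3) with $z=0$, the read $r$ is safe. So $k$ has received $w$ when $r'$ responds. ∎

**Lemma B.5.** If $(R,W)$ is admissible and (C4a) fails, then Algorithm 2 is linearizable.

*Proof.* We use Lemma B.1 throughout. By (C3) and Lemma B.2(3),

$$\text{a read satisfying (E1) with } m\le n-2 \text{ is safe, so its announcement is a pledge.}\tag{$*$}$$

For (L1), (P1) shows that $w$ has been received and that (E1) holds for the path $(i,j)$. By $(*)$, the announcement of $r$ is a pledge with date $t-R$. The acknowledgement of $w$ by $j$ has date at most $t-(W+R-d)$. One of these dates is at most $t-\theta$, which gives (E3). Condition (E2) is empty.

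For (L2), we distinguish how $r$ accepts $w$.

*Case 1: the late rule.* By (P2) and Lemma B.2(1), $t'>s+\psi_{ik}+g$. Lemma B.2(3) applies with $z=g$ to every path. For $m\le n-2$ this follows from (C3). For $m=n-1$ it follows from

$$W+nR+g=W+(n-1)R+u\ge d+\Lambda_{n-1}+u\ge d+\Lambda_n .$$

So $r$ is safe, and $r'$ accepts $w$ by the late rule.

*Case 2: the early rule, with $k$ not on $\pi$.* Then $m\le n-2$, so $r$ is safe and $k$ has received $w$. We show that the early rule applies to $r'$ with $\pi$ extended by $k$. Keep the pledges used by $r$. If $m\ge2$, let $q_m$ be the announcement of $r$. Conditions (E1) and (E3) follow from (P2).

For (E2), each of $q_1,\dots,q_m$ must reach $k$ at least $(n-2-m)g$ before $r'$ responds. If $h<m$, then $q_h$ reaches $k$ at most $u$ later than it reaches $j$. So its margin is at least

$$(n-1-m)g+R-u=(n-2-m)g.$$

The pledge $q_m$ was sent at least $\theta-(m-1)g$ before $r$ responded. For $m=1$ this is (E3), and for $m\ge2$ it follows from $R\ge\theta-g$. So its margin is at least

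$$\theta-(m-1)g+R-d=(n-2-m)g .$$

*Case 3: the early rule, with $k=j_h$ for some $h<m$.* Process $k$ sent $q_h$ before it invoked $r'$, so it has received $w$. The cycle through $j_h,\dots,j_m$ has $\ell\le n-h$ edges. Its cost $\kappa$ satisfies

$$\kappa\ge\ell R-(\ell-1)u=R-(\ell-1)g\ge(h-1)g .$$

By (E1) and (P2),

$$t'>s+W+\operatorname{cost}(i,j_1,\dots,j_h)+\kappa.$$

If $h\ge2$, the late rule applies to $r'$. If $h=1$, then (E1) holds for $r'$ with the path $(i,j_1)$. Moreover, (E3) for $r$ and (P2) give $t'\ge\operatorname{date}(q_1)+\theta+\kappa$. So the early rule applies to $r'$ with the same pledge $q_1$. ∎

### B.3. Static Executions

We now fix an arbitrary linearizable implementation. **In all lower bounds we assume $u<d$**, so that delays are positive. This loses nothing. An implementation for $u$ also works for every $u'<u$, and our conditions are preserved in the limit $u'\to u$.

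An execution is determined by its offsets, its invocations, and a rule that gives each message a delay according to its endpoints and its sending time.

**Lemma B.6 (Isolation).** Let two executions have the same offsets and coincide before real time $\tau$. Let $K$ be a set of processes. Suppose that the processes outside $K$ have the same invocations, and the same rule for incoming delays, in both. Suppose also that every message leaving $K$ from time $\tau$ on takes at least $b$. Then the processes outside $K$ have the same histories before real time $\tau+b$.

*Proof.* Before $\tau+b$, these processes receive from $K$ only messages sent before $\tau$, which are the same in both executions. The claim follows by induction on their steps. ∎

Let $D$ be an uncertainty matrix. In a *static execution for $D$*, a message that $i$ sends to $j$ at clock time $s$ arrives at clock time $s+d-D_{ij}$. The histories then depend only on the invocations and their clock times. For any consistent offsets $x$, the real delay is

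$$d-D_{ij}+x_j-x_i\in[d-u,d].$$

The skew bound can also be respected. Take the constants of Lemma 2.3, give process $i$ the true offset $x_i+c_i$, and quote its clock times increased by $c_i$. Thus the same results must be linearizable for every consistent $x$. In particular, the offsets $x^i$ defined by $x^i_k=D_{ik}$ are consistent, by the triangle inequality.

**Lemma B.7.** In static executions for $D$, let $k\ne i$.

1. If an operation at $i$ has deadline $t$, then under the offsets $x^i$ it precedes every operation that $k$ invokes after clock time $t-D_{ik}$.
2. Changing the invocations of $i$ from clock time $s$ on does not change the history of $k$ before clock time $s+d-D_{ik}$.

*Proof.* Part 1 is immediate. Under $x^i$, every message from $i$ takes exactly $d$, so part 2 is Lemma B.6 with $K=\{i\}$. ∎

In each construction below, $T$ is so large that all invocations and all changes of delay come after every process has become ready in the static execution without invocations. The number $\eta>0$ is sufficiently small.

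In an execution with one write, whose value differs from the initial one, a read is *fresh* if it returns that value. A read preceded by the write or by a fresh read is fresh.

### B.4. Necessity of the Conditions

**Lemma B.8.** Condition (C1) holds.

*Proof.* Suppose that $W<\gamma$, and use the $n$-ring with $p_i=i$. All processes write distinct values at clock time $T$. A much later read returns the value of some process $j$. Under $x^j$, the write of $j$ precedes that of $j+1 \pmod n$, which precedes the read. This contradicts linearizability. ∎

**Lemma B.9.** Condition (C2) holds.

*Proof.* Put $\ell=n-1$ and suppose that $R+\eta<\gamma_\ell$. Use an $\ell$-ring in which processes $1,\dots,n-1$ have distinct positions. Process 0 writes at clock time $T$.

For $h\ge0$, let $r_h$ be a read with deadline $t_h=T+W+R+1-h\eta$, invoked by the reader in position $h\bmod\ell$. Let $E_h$ be the static execution containing the write and the reads $r_a$ with $\max\{0,h-\ell+1\}\le a\le h$. Each process invokes at most one operation in $E_h$.

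We show by induction that $r_h$ is fresh in $E_h$. For $h=0$, the write precedes $r_0$ under zero offsets, which are consistent with any ring.

For the step, let $j$ and $k$ be the processes of $r_h$ and $r_{h+1}$. The invocations of $E_h$ and $E_{h+1}$ differ only at $k$, and only from clock time $t_h-\eta-R$ on. We have

$$d-D_{kj}\ge u-D_{kj}\ge D_{jk}=\gamma_\ell>R+\eta .$$

By Lemma B.7(2), $r_h$ is still fresh in $E_{h+1}$. By Lemma B.7(1), it precedes $r_{h+1}$ under $x^j$. So $r_{h+1}$ is fresh in $E_{h+1}$.

For the first $h$ with $t_h<T$, the fresh read $r_h$ precedes the write under zero offsets. This is a contradiction. ∎

**Lemma B.10.** Condition (C3) holds.

*Proof.* Suppose that it fails for some $\ell\le n-1$. Use the $\ell$-ring with $p_h=h$ for $h<\ell$ and $p_h=0$ otherwise. Process 0 writes at clock time $T$. For $1\le h\le\ell$, process $h$ invokes a read $r_h$ with deadline

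$$t_h=T+W+h(R+\eta-\gamma_\ell).$$

Since $D_{h-1,h}=\gamma_\ell$, Lemma B.7(1) shows in turn that $r_1,\dots,r_\ell$ are fresh.

However, $t_\ell<T+d$ and $D_{0\ell}=0$. By Lemma B.7(2), $r_\ell$ returns the same value when the write is removed. This is a contradiction. ∎

**Lemma B.11.** Condition (C4a) or (C4b) holds.

*Proof.* Suppose that both fail. By Lemma B.1, $\Lambda_{n-1}=(n-2)u$ and $\Lambda_n=(n-2)u+a$ for some $a\in(0,u]$. Define

$$D_{01}=a,\qquad D_{ij}=u\ \text{ for all other } i<j,\qquad D_{ij}=0\ \text{ for } i\ge j .$$

The triangle inequality holds. Indeed, for $i<k$, a two-edge path from $i$ to $k$ contains an increasing edge other than $(0,1)$. Also $D_{ij}+D_{ji}\le u$.

A cycle with $\ell\le n-1$ edges contains a decreasing edge. Its length is therefore at most $(\ell-1)u$, which is at most $\ell\varepsilon$ because $(n-2)u\le(n-1)\varepsilon$. A cycle with $n$ edges enters 0 by an edge of length 0 and enters 1 by an edge of length at most $a$. Its length is at most $\Lambda_n\le n\varepsilon$. So $D$ is an uncertainty matrix.

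Let $E$ be the static execution in which process 0 writes at clock time $T$ and each process $h\ge1$ invokes a read $r_h$ with deadline

$$t_h=T+W+h(R+\eta)-a-(h-1)u .$$

By Lemma B.7(1), all these reads are fresh. Write $t_{n-1}=T+\rho$. The failure of (C4a) gives

$$\rho+R+\eta<d.\tag{1}$$

The failure of (C4b) gives

$$\rho<\min\{d-a,\ W+\eta-a\}+(d-u).\tag{2}$$

View $E$ under zero offsets, so that clock times are real times. Obtain $E'$ by three changes:

- messages from 0 to 1 sent from time $T$ on take $d$ instead of $d-a$;
- the read $r_1$, invoked at time $T+W+\eta-a$, is removed;
- process 1 invokes a read $r'$ at time $T+\rho+\eta$.

The two executions coincide before $\tau=T+\min\{d-a,\,W+\eta-a,\,\rho+\eta\}$. Apply Lemma B.6 with $K=\{1\}$ and $b=d-u$. By (2), process $n-1$ has the same history up to time $T+\rho$. So $r_{n-1}$ is fresh in $E'$. It precedes $r'$, so $r'$ is fresh too.

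In $E'$, every message sent to process 1 from time $T$ on takes $d$. By (1), $r'$ responds before $T+d$. Lemma B.6, with $K$ consisting of all processes except 1, shows that $r'$ returns the same value when the write is removed. This is a contradiction. ∎

*Proof of Theorem 3.3.* Admissibility is sufficient by Lemmas B.4 and B.5, and necessary by Lemmas B.8–B.11. ∎

## Appendix C. Proofs for Arbitrary Types

### C.1. Correctness of the Algorithm

**Lemma C.1.** Under the hypotheses of Theorem 5.1(1), Algorithm 3 is linearizable for all sufficiently small $\eta$.

*Proof.* We have $A\ge\gamma_{n-1}>0$. Also $n\gamma_{n-1}>(n-1)\gamma$. This is clear if $\gamma_{n-1}=\varepsilon$, and otherwise it follows from $n^2(n-2)>(n-1)^3$ for $n\ge3$. Hence (U2) and (U3) hold strictly with $X$ in place of $M$. By linearity in $\ell$, for small $\eta$,

$$W+\ell(R-\gamma)>d+\eta\qquad(1\le\ell\le n).\tag{3}$$

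Together with (U1), this gives (C1)–(C3).

Let $x^*$ be the greatest offset, and let $s$ be the clock time of an update. By real time $s+x^*$, every process has begun its heartbeats and has clock time at least $s$. So $s$ is settled everywhere by real time

$$\sigma=s+x^*+d+\eta .$$

Once $s$ is settled at a process, that process knows every update with clock time at most $s$.

The first three properties of Lemma B.3 hold by construction. If $w\prec r$, then $r$ responds no earlier than real time $s+x_i+W+R$. This exceeds $\sigma$, by (3) for $\ell=1$ and $x_i\ge x^*-\gamma$. With (P1), this gives (L1).

For (L2), (P2) and Lemma B.2(1) give $t'>s+\psi_{ik}$. Let a cheapest path from $i$ to $j$ have $m$ edges. Then $r'$ responds after real time

$$t+x_j+R>s+W+m(R-\gamma)+(x^*-\gamma)+R>\sigma,$$

by (3) for $\ell=m+1$. So $s$ is settled at $k$, and $r'$ accepts $w$.

The order of Lemma B.3 therefore extends $\prec$. It remains to see that it is legal. The clock time of every accepted update is settled, including those of the accessor's own updates, since they precede it. So accessors use the correct state. For a mixed operation invoked by $i$ at clock time $s$, every update with a smaller stamp arrives by real time $s+x^*+d\le s+x_i+X$. So mixed operations also use the correct state. ∎

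### C.2. Hiding One Process from Another

A *task* is a fixed sequence of operations that a process starts at clock time $T$ and completes by clock time $T+B$. Its *result* is the value returned by its last operation. The tasks may follow a fixed sequence of operations completed long before $T$. We consider executions whose offsets are at most $\gamma$ apart, and we take process indices modulo $n$.

**Lemma C.2.** Let $\gamma>0$ and $B<d+\gamma$. Suppose that, when all processes run their tasks, the results of any $n-1$ of them determine the remaining result. Then there is such an execution, with results $v_0,\dots,v_{n-1}$, that has the following property. For every $j$, process $j$ also obtains $v_j$ in some execution in which $j+1$ omits its task and the others run theirs.

*Proof.* Use the $n$-ring with $p_i=i$. Choose $\delta>0$ with

$$\delta\le u,\qquad \delta\le d-\gamma,\qquad B<d+\gamma-\delta .$$

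Then $B<2(d-\delta)$.

Let $x$ be consistent offsets and let $\Delta$ be a matrix with entries in $[d-\delta,d]$. In the execution $E(x,\Delta)$, all processes run their tasks. Messages sent before the sender's clock time $T$ have their static delays. All other messages from $i$ to $k$ have real delay $\Delta_{ik}$.

*Claim.* Changing one entry $\Delta_{ik}$ does not change the result of any process $p\ne k$ with $x_p\le x_i$.

Indeed, the two executions coincide before real time $\tau=T+x_i+d-\delta$. At that time the clock of $k$ shows at least $T+d-\delta-\gamma\ge T$. So all messages that $k$ sends from then on take at least $d-\delta$. By Lemma B.6 with $K=\{k\}$, the history of $p$ is unchanged before real time $T+x_i+2(d-\delta)$. This exceeds $T+x_p+B$, which proves the claim.

Let $\Delta^0$ have all entries equal to $d-\delta/2$, and let $v_0,\dots,v_{n-1}$ be the results in $E(0,\Delta^0)$. Fix $j$. For $\lambda\in[0,\gamma]$ put

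$$x_k(\lambda)=\min\{\lambda,D_{jk}\}.$$

These offsets are consistent, because

$$x_k(\lambda)-x_i(\lambda)\le\max\{0,D_{jk}-D_{ji}\}\le D_{ik}.$$

Also $x(0)=0$, and $j$ always has the least offset, namely 0.

Subdivide $[0,\gamma]$ into intervals of length at most $\delta/2$, with every $D_{jk}$ among the endpoints. Let $[\lambda,\lambda']$ be one of these intervals, and put $x=x(\lambda)$ and $x'=x(\lambda')$. Each offset either stays fixed or rises from $\lambda$ to $\lambda'$. We show that $j$ has the same result in $E(x,\Delta^0)$ and $E(x',\Delta^0)$.

Define

$$\Delta_{ik}=\Delta^0_{ik}+(x'_k-x_k)-(x'_i-x_i)\in[d-\delta,d].$$

The executions $E(x,\Delta^0)$ and $E(x',\Delta)$ have the same histories, since their delays agree when measured on the clocks. Now restore the entries of $\Delta$ to those of $\Delta^0$, one at a time.

*Case 1: the entry is $\Delta_{ik}$ with $k\ne j$.* As $j$ has the least offset, its result is unchanged by the claim.

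*Case 2: the entry is $\Delta_{ij}$.* It needs restoring only if the offset of $i$ has moved. Then $x'_i=\lambda'$ is the greatest offset. By the claim, all processes other than $j$ keep their results. These determine the result of $j$.

Hence $j$ obtains $v_j$ in $E(x(\gamma),\Delta^0)$. There, $j+1$ starts its task at real time $T+\gamma$, and its messages from then on take $d-\delta/2$. Process $j$ finishes by real time $T+B<T+\gamma+d-\delta/2$. By Lemma B.6, it still obtains $v_j$ when $j+1$ omits its task. ∎

### C.3. Queues

*Proof of Theorem 5.1.* Part 1 is Lemma C.1. For part 2, start from the empty queue.

*Admissibility of $(A,M)$.* Lemmas B.9–B.11 use only one write, so they apply with enqueue for write and peek for read. In the execution of Lemma B.8, the final peek returns the value of some process $j+1$. Under $x^j$, the enqueue of $j$ precedes that of $j+1$, which is again a contradiction. So $(A,M)$ is admissible. In particular, $A\ge\gamma_{n-1}$ and $M\ge\gamma$.

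*The bound on $X$.* Suppose that $X<d+\gamma$. Let one process enqueue $1,\dots,n$ long before $T$, and let each task be one dequeue. The results form a permutation of $1,\dots,n$, so Lemma C.2 applies with $B=X$. Choose $j$ with $v_j=n$. Then $j$ dequeues $n$ in an execution with only $n-1$ dequeues, which is impossible.

*Condition (U2).* Suppose that $B=M+A+\eta<d+\gamma$. The task of process $i$ is to enqueue $i$ at clock time $T$ and to peek at clock time $T+M+\eta$. All peeks return the first enqueued value, so Lemma C.2 applies. Let the common result be $j+1$. Then $j$ returns $j+1$ in an execution in which that value is never enqueued, which is impossible.

*Condition (U3).* If $A\ge\gamma$, it follows from (U2). Now let $d\ge\frac n{n-1}u$, and suppose that (U3) fails. Condition (U3) is (C4a) for the pair $(A,M)$. So (C4b) holds, and Lemma B.1 gives $A\ge\frac{n-2}{n-1}u$, whence $d+A\ge2u$. Also $A<\gamma$, so (U2) gives $M>d$. Adding $A$ to (C4b) yields

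$$M+nA\ge d+(d+A)+(n-3)u\ge d+(n-1)u\ge d+n\gamma,$$

a contradiction. ∎

*Proof of Proposition 5.3.* Put $c=\gamma_2=\Lambda_2/2$, so that $d\ge3c$. As shown above, $M\ge\gamma\ge c$. Suppose that $M+A+\eta<d+2c$.

Choose distinct processes $a,b,j,k$. Use the 2-ring with $j$ and $k$ in position 1 and all others in position 0. Give $j$ and $k$ offset $-c$, and the others offset 0. Static messages from position 0 to position 1 then take $d-2c$, and all others take $d$. Choose $T$ later than every message of the static execution without invocations.

Let $S$ be the static execution in which $a$ enqueues its own name at clock time $T$, and $j$ and $k$ both peek at clock time $T+M+\eta-c$. By Lemma B.7(1), $j$ returns $a$. The peeks are invoked after real time $T-c$ and respond before real time $T+d$.

Every message to $b$ takes $d$. By Lemma B.6, $b$ behaves as in the execution without invocations before real time $T-c+d\ge T+2c$. So it sends nothing during $[T,T+2c)$, and its later messages arrive no earlier than $T+d$.

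Obtain $S'$ from $S$ by giving delay $d$ to the messages from $b$ to $j$ sent from time $T$ on. Then $S'$ coincides with $S$ before $T+d$, so $j$ still returns $a$.

Obtain $E$ from $S'$ by two further changes. Process $b$ enqueues its own name at time $T$, and messages from $a$ to $k$ sent from time $T$ on take $d$. Every message leaving $K=\{b,k\}$ from time $T$ on takes $d$. By Lemma B.6, $j$ returns $a$ in $E$.

The description of $E$ is symmetric under exchanging $(a,j)$ with $(b,k)$. The same argument therefore shows that $k$ returns $b$ in $E$. There is no dequeue in $E$, so two peeks cannot return different elements. This is a contradiction. ∎
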